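\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{example*}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Irr}{\mathcal{SAF}_{\mathrm{Irr}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Distinguished representations and contracting slices]{Distinguished representations of complex reductive groups and contracting slices}
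\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be open in a real form $G^{\theta}$ of a connected complex reductive group $G$. Glazer proved two facts about an irreducible representation $\pi$ of $G$ that carries a nonzero $H$-invariant functional:

\noindent 1) its contragredient is its twist by $\theta$;

\noindent 2) the space of such functionals has dimension at most $|B\backslash G/H|$, with $B$ a Borel subgroup.

We give a short proof, for all the involutions that his theorem covers. The analysis of transversal derivatives along Borel orbits is replaced by one limit along a one-parameter subgroup.
\end{abstract}

\maketitle
\begin{small}\tableofcontents\end{small}

\section{Introduction}

Let $G$ be a connected complex reductive group, regarded as a real algebraic group by restriction of scalars. By an involution of $G$ we mean an involution of this real algebraic group. Let $\theta$ be one, and let $H$ be an open subgroup of the group $G^{\theta}$ of its fixed points. We write $\Irr(G)$ for the irreducible smooth admissible Fr\'echet representations of moderate growth. For such a representation $\pi$, let $\pi^{*}$ be the continuous dual, $\tilde{\pi}$ the contragredient, and $\pi^{\theta}=\pi\circ\theta$. One says that $\pi$ is \emph{$H$-distinguished} if $(\pi^{*})^{H}\neq0$. Two questions arise:
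\begin{enumerate}
\item What symmetry does distinction force on $\pi$?
\item How large can $(\pi^{*})^{H}$ be?
\end{enumerate}

For the first question, conjectures of Lapid and Prasad predict that $\tilde{\pi}\simeq\pi^{\theta}$ (see \cite[Section 1]{Gla18} and \cite{Pra}). Aizenbud and Lapid \cite{AL12} proved this for $(\mathrm{GL}_{n}(\C),\mathrm{U}(p,q))$, and Kemarsky \cite{Kem15} for $(\mathrm{GL}_{n}(\C),\mathrm{GL}_{n}(\R))$. For the second, finite dimensionality is due to van den Ban \cite{Ban87}. Glazer \cite{Gla18} obtained the symmetry, together with an explicit bound, for a class of involutions containing all \emph{Galois involutions}, that is, conjugations with respect to real forms. Finer results for particular Galois pairs appear in \cite{PWZ25,HP26}. For holomorphic involutions, see the recent work \cite{LXY26,Ge26} on the Gelfand property.

The proof in \cite{Gla18} follows Bruhat's method \cite{Bru56}. It stratifies $G/H$ by Borel orbits, filters the distributions along each orbit by transversal order, and examines the weights of all symmetric powers of the normal space. Suzuki and Tamori \cite{ST22} later developed a homological version of this method for real groups. The purpose of this note is to prove Glazer's theorem without that machinery.

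\subsection{Main results}

Choose a Borel subgroup $B$ and a $\theta$-stable maximal torus $T\subseteq B$ (see Lemma \ref{lem:reps}). For a Lie group $L$ put $\delta_{L}(l)=|\det_{\R}(\Ad(l)|\mathrm{Lie}(L))|$. An element $n\in N_{G}(T)$ with $\theta(n)=n^{-1}$ gives an involution $\theta_{n}(g)=n\theta(g)n^{-1}$, which preserves $T$. The hypothesis of \cite{Gla18} is that
\begin{equation}
\delta_{B^{\theta_{n}}}=\delta_{B}^{1/2}\ \text{ on }\ B^{\theta_{n}}=B\cap G^{\theta_{n}},\qquad\text{for every such }n.\tag{$\star$}
\end{equation}

\begin{thm}[{\cite[Theorem 1.3]{Gla18}}]\label{thm:main}
Suppose that $\theta$ satisfies $(\star)$ and that $\pi\in\Irr(G)$ is $H$-distinguished. Then:

a) $\tilde{\pi}\simeq\pi^{\theta}$.

b) $\dim_{\C}(\pi^{*})^{H}\leq|B\backslash G/H|$.

c) Galois involutions satisfy $(\star)$, so a) and b) apply to all of them.
\end{thm}

Taking for $H$ the identity component of $G^{\theta}$, one gets a) also for representations distinguished with respect to a finite order character of $G^{\theta}$, such as the quadratic character of \cite{Pra}. The set $B\backslash G/H$ is known to be finite \cite{HW93}, but our argument does not use this.

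\subsection{Structure of the paper}

The proof has three steps. Apart from textbook facts, it quotes only the classification of the irreducible representations of $G$. That classification attaches to $\pi$ a dominant character $\chi$ of $T$, and leads to the usual reformulation.

\begin{thm*}[Step 1, Corollary \ref{cor:embed}]
The space $(\pi^{*})^{H}$ embeds in the space $\D_{\chi}$ of generalized functions $u$ on $G$ such that $u(bgh)=(\chi^{-1}\delta_{B}^{1/2})(b)\,u(g)$ for $b\in B$ and $h\in H$.
\end{thm*}

Next we choose a point $x$ in each double coset, and a real subspace $V_{x}\subseteq\fg$ that parametrizes a transversal slice at $x$.

\begin{thm*}[Step 2, Proposition \ref{prop:slice}]
The map $(b,v,h)\mapsto b\exp(v)xh$ is a submersion from $B\times V_{x}\times H$ to $G$. For $v\neq0$, the double coset of $\exp(v)x$ has larger dimension than that of $x$.
\end{thm*}

Each $u\in\D_{\chi}$ therefore restricts to a generalized function $u_{x}$ on $V_{x}$.

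\begin{thm*}[Step 3, Theorem \ref{thm:mass}]
Let $0\neq u\in\D_{\chi}$, and let $BxH$ have the largest dimension among the double cosets in $\Supp u$. Then $u_{x}$ is supported at the origin and has nonzero total mass, and $\chi$ is trivial on $T\cap xHx^{-1}$.
\end{thm*}

So a single test function for each double coset detects all of $\D_{\chi}$, which gives b), and the condition on $\chi$ gives a). Steps 2 and 3 rest on writing one element of $\mathrm{Lie}(T)$ in two ways. If $\sigma$ is the involution fixing $xHx^{-1}$, this element is
\[
Z=\rho^{\vee}+\sigma\rho^{\vee}=\sum_{\alpha>0,\ \sigma\alpha>0}\alpha^{\vee}.
\]
The first expression shows that $\exp Z$ contracts the slice, and the second that $|\chi(\exp Z)|\geq1$. With these two facts in hand we need no Schwartz distributions, stratification, transversal filtration, symmetric powers or inner products of weights.

Several ingredients are borrowed. Step 1, the idea of playing dominance against the negative roots in the normal direction, and the deduction of a) from the condition on $\chi$ are as in \cite{Gla18}, and for unitary groups go back to \cite{AL12}. The choice of representatives is that of \cite{Sp85,HW93}. Contracting slices to Borel orbits in symmetric varieties were used by Mars and Springer \cite{MS98} to study perverse sheaves. Restricting an invariant distribution to a transversal is a device of Harish-Chandra \cite{HC64}. The identity $(\star)$ for Galois pairs is familiar from \cite{LR03}. We prove what we need of each of these. Our contribution is to combine the slices with the element $Z$, so that the limit in Theorem \ref{thm:mass} does the work of Bruhat's method.

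Section \ref{sec:prelim} fixes notation. Sections \ref{sec:class}, \ref{sec:geom} and \ref{sec:proof} carry out the three steps, and part c) is checked in Appendix \ref{app:galois}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

Let $\fg$ and $\fb$ be the Lie algebras of $G$ and $B$, and let $\fa$ be that of the maximal $\R$-split subtorus of $T$. Then $T=T_{c}\times\exp\fa$, with $T_{c}$ the maximal compact subgroup of $T$. We identify the roots of $T$ with their restrictions to $\fa$. They form a set $\Sigma\subseteq\fa^{*}$, each root space $\fg_{\alpha}$ is a complex line, and the coroots $\alpha^{\vee}$ lie in $\fa$. Let $\Sigma^{+}$ be the set of roots in $\fb$, and put
\[
\rho=\tfrac{1}{2}\sum_{\alpha\in\Sigma^{+}}\alpha,\qquad\rho^{\vee}=\tfrac{1}{2}\sum_{\alpha\in\Sigma^{+}}\alpha^{\vee}.
\]
We have $\alpha(\rho^{\vee})>0$ for $\alpha\in\Sigma^{+}$, and $\delta_{B}(t_{c}\exp Y)=e^{4\rho(Y)}$ for $t_{c}\in T_{c}$ and $Y\in\fa$.

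A continuous character $\chi:T\to\C^{\times}$ is \emph{dominant} if $|\chi(\exp\alpha^{\vee})|\geq1$ for all $\alpha\in\Sigma^{+}$. Characters of $T$ are extended to $B$ trivially on the unipotent radical.

An involution $\sigma$ of $G$ permutes the Borel subgroups, the maximal tori and the unipotent elements. We denote its differential by $\sigma$ too. If $\sigma(T)=T$, then $\sigma$ preserves $T_{c}$, $\fa$ and $\Sigma$, and $\sigma(\alpha^{\vee})=(\sigma\alpha)^{\vee}$.

\subsection{Two facts from the theory of distributions}

A generalized function on a manifold is a continuous functional on the compactly supported smooth densities. On $G$ and on vector spaces we fix Haar measures, and pair generalized functions with test functions. We use the following facts (see \cite[Theorems 6.1.2 and $3.1.4'$]{Hor}).
\begin{itemize}
\item[(D1)] Generalized functions pull back along a submersion $m$, compatibly with composition and with multiplication by smooth functions, and $\Supp m^{*}u=m^{-1}(\Supp u)$.
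\item[(D2)] Let $V$ be a real vector space. A generalized function on $B\times V\times H$ that is invariant under left translations in $B$ and right translations in $H$ equals $1\otimes\xi\otimes1$, for a unique generalized function $\xi$ on $V$.
\end{itemize}

\section{The Langlands classification for complex groups}\label{sec:class}

For a character $\chi$ of $T$, let $G$ act by right translation on
\[
\Ind_{B}^{G}(\chi)=\{f\in C^{\infty}(G):f(bg)=(\chi\delta_{B}^{1/2})(b)f(g)\text{ for all }b\in B\}.
\]
If $K$ is a maximal compact subgroup of $G$, then $K\cap B$ is a maximal torus of $K$, and the $K$-type of extremal weight $\chi|_{K\cap B}$ occurs exactly once in $\Ind_{B}^{G}(\chi)$. Let $J_{B}(\chi)$ be the irreducible subquotient that contains it. It is independent of $K$, because all choices of $K$ are conjugate under $B$.

\begin{thm}[Zhelobenko, see {\cite[Section I.4]{Duf75}}]\label{thm:class}
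1) Every $\pi\in\Irr(G)$ is isomorphic to $J_{B}(\chi)$ for some dominant $\chi$. For dominant $\chi$, the representation $J_{B}(\chi)$ is a quotient of $\Ind_{B}^{G}(\chi)$.

2) $J_{B}(w\chi)\simeq J_{B}(\chi)$ for every $\chi$ and every $w\in N_{G}(T)/T$. Equivalently, $J_{B}(\chi)$ does not depend on the Borel subgroup $B\supseteq T$.
\end{thm}

The theorem is usually stated for Harish-Chandra modules of a semisimple group. It extends to $G$ because $G$ is the product of its derived group and its center, which acts by scalars. It passes to $\Irr(G)$ by the Casselman--Wallach equivalence \cite{BK14}.

\begin{cor}\label{cor:dual}
Let $\pi=J_{B}(\chi)$, and let $\sigma$ be an involution with $\sigma(T)=T$ and $\chi\circ\sigma=\chi^{-1}$ on $T$. Then $\tilde{\pi}\simeq\pi^{\sigma}$.
\end{cor}

\begin{proof}
The contragredient of $\Ind_{B}^{G}(\chi)$ is $\Ind_{B}^{G}(\chi^{-1})$, and dualizing a $K$-type inverts its extremal weights. Hence $\tilde{\pi}\simeq J_{B}(\chi^{-1})$. By transport of structure, $\pi^{\sigma}\simeq J_{\sigma(B)}(\chi\circ\sigma)$. Now apply Theorem \ref{thm:class}(2).
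\end{proof}

Put $\eta=\chi^{-1}\delta_{B}^{1/2}$, and let $\D_{\chi}$ be the space of generalized functions $u$ on $G$ with
\[
u(bgh)=\eta(b)\,u(g)\qquad(b\in B,\ h\in H).
\]

\begin{cor}\label{cor:embed}
If $\chi$ is dominant and $\pi=J_{B}(\chi)$, then $(\pi^{*})^{H}$ embeds in $\D_{\chi}$.
\end{cor}

\begin{proof}
Let $d_{r}b$ be a right Haar measure on $B$. The standard map
\[
P:C_{c}^{\infty}(G)\to\Ind_{B}^{G}(\chi),\qquad P\varphi(g)=\int_{B}(\chi\delta_{B}^{1/2})(b)^{-1}\varphi(bg)\,d_{r}b,
\]
is continuous and onto, and commutes with right translations. From $d_{r}(b_{0}b)=\delta_{B}(b_{0})\,d_{r}b$ we get $P(\varphi(b_{0}^{-1}\,\cdot))=\eta(b_{0})P\varphi$. So pulling functionals back along the surjection $C_{c}^{\infty}(G)\to\Ind_{B}^{G}(\chi)\to\pi$ embeds $(\pi^{*})^{H}$ in $\D_{\chi}$.
\end{proof}

\section{On the geometry of the double cosets $B\backslash G/H$}\label{sec:geom}

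Let $\sigma$ be any involution with $\sigma(T)=T$. Define
\[
\Psi=\Sigma^{+}\cap\sigma\Sigma^{+},\qquad\fw=\bigoplus_{\alpha\in\Psi}\fg_{-\alpha},\qquad V=\{v\in\fw:\sigma v=-v\},\qquad Z=\sum_{\alpha\in\Psi}\alpha^{\vee}.
\]
The real vector space $V$ is stable under $\Ad(T^{\sigma})$. The roots in $\sigma\Sigma^{+}\smallsetminus\Psi$ are the negatives of those in $\Sigma^{+}\smallsetminus\Psi$, and therefore
\begin{equation}\label{eq:rho}
Z=\rho^{\vee}+\sigma\rho^{\vee},\qquad\sum_{\alpha\in\Psi}\alpha=\rho+\sigma\rho.
\end{equation}

\begin{lem}\label{lem:linear}
1) $\sigma Z=Z$, and $\ad Z$ is diagonalizable on $V$ with negative eigenvalues.

2) $\fg=(\fb+\fg^{\sigma})\oplus V$.

3) $|\det(\Ad(t)|V)|=\delta_{B^{\sigma}}(t)\,\delta_{B}(t)^{-1}$ for $t\in T^{\sigma}$.
\end{lem}

\begin{proof}
1) By \eqref{eq:rho}, $Z$ is fixed by $\sigma$, and $\alpha(Z)=\alpha(\rho^{\vee})+(\sigma\alpha)(\rho^{\vee})>0$ for $\alpha\in\Psi$.

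2) We have $\fg=(\fb+\sigma\fb)\oplus\fw$, and both summands are $\sigma$-stable. The space $\fb+\fg^{\sigma}$ contains $\sigma\fb$, since $\sigma Y=(Y+\sigma Y)-Y$. Hence it equals $(\fb+\sigma\fb)\oplus\fw^{\sigma}$, and $V$ is a complement.

3) Part 2) gives an exact sequence of $T^{\sigma}$-modules
\[
0\to\fb\cap\fg^{\sigma}\to\fb\oplus\fg^{\sigma}\to\fg\to V\to0.
\]
Take absolute values of determinants. The terms $\fg$ and $\fg^{\sigma}$ contribute $1$, because $G$ and $G^{\sigma}$ are reductive and so unimodular.
\end{proof}

The next lemma is well known \cite{Sp85,HW93}. We include its proof.

\begin{lem}\label{lem:reps}
Every Borel subgroup $B'$ contains a $\theta$-stable maximal torus. Every double coset in $B\backslash G/H$ contains an element $x$ with $x\theta(x)^{-1}\in N_{G}(T)$.
\end{lem}

\begin{proof}
The $\theta$-stable group $S=B'\cap\theta(B')$ is an intersection of two Borel subgroups. So $S=T_{1}\ltimes U_{1}$, where $T_{1}$ is a maximal torus of $G$, and the group $U_{1}$ of unipotent elements of $S$ acts simply transitively on the maximal tori of $S$. Write $\theta(T_{1})=yT_{1}y^{-1}$ with $y\in U_{1}$. Applying $\theta$ once more gives $\theta(y)=y^{-1}$. The unique square root $z\in U_{1}$ of $y$ then satisfies $\theta(z)=z^{-1}$, and $zT_{1}z^{-1}$ is $\theta$-stable.

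For $g\in G$, the maximal tori of $g^{-1}Bg$ are the groups $x^{-1}Tx$ with $x\in Bg$. One of them is $\theta$-stable, and for this $x$ the element $x\theta(x)^{-1}$ normalizes $T$.
\end{proof}

Fix a set $X$ of such representatives, one in each double coset. For $x\in X$, the element $n=x\theta(x)^{-1}$ satisfies $\theta(n)=n^{-1}$. Put $\sigma_{x}=\theta_{n}$, and let $V_{x}$ and $Z_{x}$ be the space and the element attached above to $\sigma_{x}$. Since $\sigma_{x}(g)=x\theta(x^{-1}gx)x^{-1}$, the group $xHx^{-1}$ is open in $G^{\sigma_{x}}$. Consequently
\[
T_{x}=T\cap xHx^{-1}
\]
is open in $T^{\sigma_{x}}$, and contains $a_{s}=\exp(sZ_{x})$ for all $s\in\R$. Define
\[
m:B\times V_{x}\times H\to G,\qquad m(b,v,h)=b\exp(v)\,xh,
\]
and note that
\begin{equation}\label{eq:equiv}
m(b,\Ad(t)v,h)=m(bt,\,v,\,(x^{-1}t^{-1}x)h)\qquad(t\in T_{x}).
\end{equation}

\begin{prop}\label{prop:slice}
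The map $m$ is a submersion, and $\dim B\exp(v)xH>\dim BxH$ for all $0\neq v\in V_{x}$.
\end{prop}

\begin{proof}
The rank of $m$ at $(b,v,h)$ depends only on $v$. By Lemma \ref{lem:linear}(2) it equals $\dim G$ at $v=0$, hence for $v$ near $0$, and $\codim BxH=\dim V_{x}$. By \eqref{eq:equiv} the rank is the same at $v$ and at $\Ad(a_{s})v$, and the latter tends to $0$ as $s\to+\infty$ by Lemma \ref{lem:linear}(1). So $m$ is a submersion everywhere.

It follows that the differential of $v'\mapsto\exp(v')x$ at $v$ maps $V_{x}$ onto the normal space of $B\exp(v)xH$. This surjection kills $[Z_{x},v]$, because by \eqref{eq:equiv} the curve $s\mapsto\exp(\Ad(a_{s})v)x$ stays in that double coset. If $v\neq0$ then $[Z_{x},v]\neq0$, so $\codim B\exp(v)xH<\dim V_{x}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In this section $\theta$ satisfies $(\star)$.

\subsection{Restriction to the slice}

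Let $u\in\D_{\chi}$ and $x\in X$. By Proposition \ref{prop:slice} and (D1) we may form $m^{*}u$. Applying (D2) to $\eta(b)^{-1}m^{*}u$, we get
\[
m^{*}u=\eta\otimes u_{x}\otimes1,
\]
where $u_{x}$ is a generalized function on $V_{x}$ that depends linearly on $u$. By (D1),
\begin{equation}\label{eq:supp}
\Supp u_{x}=\{v\in V_{x}:\exp(v)x\in\Supp u\}.
\end{equation}
Let $t\in T_{x}$. Then $u_{x}(\Ad(t)v)=\eta(t)u_{x}(v)$ by \eqref{eq:equiv}, while $|\det(\Ad(t)|V_{x})|=\delta_{B}(t)^{-1/2}$ by Lemma \ref{lem:linear}(3) and $(\star)$. A change of variables gives
\begin{equation}\label{eq:homog}
\langle u_{x},f\circ\Ad(t)\rangle=\eta(t)^{-1}\delta_{B}(t)^{1/2}\langle u_{x},f\rangle=\chi(t)\langle u_{x},f\rangle\qquad(f\in C_{c}^{\infty}(V_{x})).
\end{equation}
If $V_{x}=0$, then $u_{x}$ is a number and these formulas remain valid.

\begin{thm}\label{thm:mass}
Let $\chi$ be dominant and $0\neq u\in\D_{\chi}$. Among the double cosets that make up $\Supp u$, choose one of largest dimension, and let $x\in X$ represent it. Then
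\[
\Supp u_{x}=\{0\},\qquad\langle u_{x},1\rangle\neq0,\qquad\chi|_{T_{x}}=1.
\]
\end{thm}

\begin{proof}
The first claim follows from \eqref{eq:supp}, Proposition \ref{prop:slice} and the choice of $x$. Thus $u_{x}$ is a nonzero continuous functional on $C^{\infty}(V_{x})$, and \eqref{eq:homog} holds for all smooth $f$.

Take $f$ with $\langle u_{x},f\rangle\neq0$ and let $s\to+\infty$. Since $\Ad(a_{s})\to0$ on $V_{x}$, the functions $f\circ\Ad(a_{s})$ converge to the constant $f(0)$ in $C^{\infty}(V_{x})$. Since $Z_{x}$ is a sum of positive coroots, $|\chi(a_{s})|\geq1$ for $s\geq0$. Hence, by \eqref{eq:homog},
\[
0<|\langle u_{x},f\rangle|\leq|\langle u_{x},f\circ\Ad(a_{s})\rangle|\longrightarrow|f(0)|\cdot|\langle u_{x},1\rangle|.
\]
So $\langle u_{x},1\rangle\neq0$. Putting $f=1$ in \eqref{eq:homog} now shows that $\chi|_{T_{x}}=1$.
\end{proof}

\begin{example*}
Take $G=\mathrm{SL}_{2}(\C)$, $H=\mathrm{SL}_{2}(\R)$ and $x=1$, with $B$ upper triangular and $T$ diagonal. Then $V_{x}=i\R E_{21}$ and $Z_{x}=\mathrm{diag}(1,-1)$, and $a_{s}$ acts on $V_{x}$ by $e^{-2s}$. The functional $f\mapsto f^{(k)}(0)$ transforms under $a_{s}$ as in \eqref{eq:homog} exactly when $\chi(a_{s})=e^{-2ks}$. Dominance leaves only $k=0$, the one case of nonzero mass.
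\end{example*}

\subsection{Proof of Theorem \ref{thm:main} a) and b)}

Write $\pi=J_{B}(\chi)$ with $\chi$ dominant. By Corollary \ref{cor:embed}, the nonzero space $(\pi^{*})^{H}$ embeds in $\D_{\chi}$.

a) Theorem \ref{thm:mass} provides $x\in X$ with $\chi|_{T_{x}}=1$. The elements $t\sigma_{x}(t)$, for $t\in T$, form a connected subgroup of $T^{\sigma_{x}}$, so they lie in $T_{x}$. Therefore $\chi\circ\sigma_{x}=\chi^{-1}$, and $\tilde{\pi}\simeq\pi^{\sigma_{x}}$ by Corollary \ref{cor:dual}. Finally $\pi^{\sigma_{x}}\simeq\pi^{\theta}$, as $\sigma_{x}$ and $\theta$ differ by an inner automorphism.

b) For each $x\in X$ fix $\phi_{x}\in C_{c}^{\infty}(V_{x})$ equal to $1$ near $0$. By Theorem \ref{thm:mass}, the linear map
\[
\D_{\chi}\to\C^{X},\qquad u\mapsto\big(\langle u_{x},\phi_{x}\rangle\big)_{x\in X},
\]
is injective. Hence $\dim_{\C}(\pi^{*})^{H}\leq|X|=|B\backslash G/H|$. \qed

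\appendix

\section{Galois involutions and the condition $(\star)$}\label{app:galois}

It remains to prove Theorem \ref{thm:main} c).

\begin{prop}
If $\theta$ is conjugate-linear on $\fg$, then $(\star)$ holds.
\end{prop}

\begin{proof}
Let $\sigma=\theta_{n}$ be as in $(\star)$, and let $\Psi$, $\fw$ and $V$ be as in Section \ref{sec:geom}. Write $B\cap\sigma(B)=T\ltimes U_{1}$ with $U_{1}$ unipotent. Both factors are $\sigma$-stable, so $B^{\sigma}=T^{\sigma}\ltimes U_{1}^{\sigma}$. The two sides of $(\star)$ are trivial on unipotent elements, so we need only compare them at $t\in T^{\sigma}$. Write $t=t_{c}\exp Y$ with $t_{c}\in T_{c}$ and $Y=\sigma Y\in\fa$.

The involution $\sigma$ is conjugate-linear, so $\fw=V\oplus iV$. Using \eqref{eq:rho}, we find
\[
|\det(\Ad(t)|V)|=|{\det}_{\C}(\Ad(t)|\fw)|=\prod_{\alpha\in\Psi}e^{-\alpha(Y)}=e^{-2\rho(Y)}=\delta_{B}(t)^{-1/2}.
\]
By Lemma \ref{lem:linear}(3), this says that $\delta_{B^{\sigma}}(t)=\delta_{B}(t)^{1/2}$.
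\end{proof}

\end{document}
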